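\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand*{\bF}{\mathbb{F}}
\newcommand*{\bZ}{\mathbb{Z}}
\newcommand*{\bS}{\mathbb{S}}
\newcommand*{\RP}{\mathbb{R}\mathrm{P}}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\Type}{\mathrm{Type}}
\newcommand*{\AC}{\mathrm{AC}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\iscontr}{iscontr}
\DeclareMathOperator*{\colim}{colim}
\DeclarePairedDelimiter\trunc{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

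\title{The Sullivan Conjecture is Independent of Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the Sullivan conjecture is independent of homotopy type
  theory. That every pointed map from $\RP^\infty$ to the $2$-sphere is
  null cannot be proved even with excluded middle, the axiom of choice
  for sets, and Whitehead's principle. We use permutation models whose
  symmetries form a higher group. In these models the conjecture fails
  for every simply connected finite complex with nontrivial mod~$p$
  homology, and the Segal conjecture and the Dwyer--Zabrodsky theorem
  fail too. The same method gives a noncontractible $\infty$-connected
  type with contractible suspension. This answers a question of Hoyois
  and shows that the plus principle is independent.
\end{abstract}

\section{Introduction}
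\label{sec:introduction}

\begin{table}
  \caption{\label{tab:models}Truth in spaces and in the two permutation models.}
  \centering
  \begin{tabular}{lccc} \toprule
    & $\cS$ & $\cE$ & $\cH$ \\ \midrule
    excluded middle; choice for $n$-types, for all $n$ & yes & yes & yes \\
    Whitehead's principle & yes & no & yes \\
    plus principle & yes & no & yes \\
    Sullivan conjecture & yes & no & no \\
    Dwyer--Zabrodsky theorem & yes & no & no \\
    Segal conjecture & yes & no & no \\
    $S^2$ is the limit of its truncations & yes & no & no \\
    countable choice for arbitrary types & yes & no & no \\ \bottomrule
  \end{tabular}
\end{table}

The Sullivan conjecture, proved by Miller~\cite{Miller}, says that the
space of pointed maps from the classifying space of a finite group to a
finite complex is contractible. Much of the homotopy theory of Lie
groups and $p$-compact groups rests on it. Its first interesting case
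can be stated in homotopy type theory (HoTT) using just two closed
types, the sphere and the infinite real projective space of~\cite{BR}:
\begin{equation}\label{eq:sullivan}
  \iscontr(\RP^\infty \to_\pt S^2).
\end{equation}

Buchholtz, van Doorn and Rijke~\cite{BvDR} develop higher groups in HoTT
through their classifying types, and they close by pointing to
$p$-compact groups and to the theorem of Dwyer and Zabrodsky~\cite{DZ}
on maps between classifying spaces. A growing part of classical homotopy
theory has been proved synthetically, see for
instance~\cite{Brunerie,CS,BCM}. The familiar exceptions, such as
Whitehead's principle and the axiom of choice, are statements about all
types. One might hope that they do not affect theorems about particular
types, or at least that assuming them removes the difficulty.

In this paper we show that both hopes fail. We construct an
$\infty$-topos $\cH$ that satisfies excluded middle, the axiom of choice
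of the HoTT book~\cite{Book}, and Whitehead's principle, but in
which~\eqref{eq:sullivan} is false. In fact, a simply connected finite
complex satisfies the Sullivan conjecture for the cyclic group $C_p$ in
$\cH$ only in the trivial case that its reduced mod~$p$ homology vanishes
(Theorem~\ref{thm:sullivan}). The Dwyer--Zabrodsky theorem and the Segal
conjecture fail as well (Theorems~\ref{thm:dz} and~\ref{thm:segal}). All
three results come from one observation, Theorem~\ref{thm:phantom}: a
vanishing theorem for a tower can hold in $\cH$ only if it holds
classically with bounds that are uniform in the degree.

We also settle the \emph{plus principle}, the assertion that a simply
connected type with contractible suspension is contractible. It follows
from Whitehead's principle, and it underlies the usual properties of
Quillen's plus construction. Hoyois~\cite{Hoyois} raised the question
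whether it holds in every $\infty$-topos. Buchholtz, de Jong and
Rijke~\cite{BdJR} named it, took it as a hypothesis, and left its status
open. It fails in an $\infty$-topos $\cE$ whose hypercompletion is $\cH$
(Theorem~\ref{thm:plus}). Table~\ref{tab:models} collects the results.

Our models imitate the permutation models of Fraenkel and
Mostowski~\cite{Jech}, with the group of permutations replaced by the
higher group $\prod_{i\ge2}\Omega S^i$. The closest precedent we know is
the example of Morel and Voevodsky~\cite[\S2.1]{MV}, where Postnikov
towers fail to converge over an infinite product of cyclic groups. That
maps into a sphere can escape all its Postnikov sections in an
infinite-dimensional setting goes back to Kahn~\cite{Kahn}. The relation
between cohomology and choice is due to Blass~\cite{Blass}, and that
between countable choice and Postnikov towers is studied by Anel and
Barton~\cite{AB}. Other borrowed ideas are credited where they occur.

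\section{Preliminaries}
\label{sec:preliminaries}

Our arguments are about models and take place in classical mathematics.
A \emph{space} is a homotopy type, $\cS$ is the $\infty$-category of
spaces, and a \emph{topos} is a Grothendieck $\infty$-topos~\cite{HTT}.
Given enough inaccessible cardinals, every topos interprets HoTT, by the
work of Shulman~\cite{Shulman} and of Lumsdaine and
Shulman~\cite{LS}.\footnote{In these references the universes are closed
under parametrized higher inductive types up to equivalence. Our theorems
are statements about toposes, so they give unprovability in any version
of the type theory that toposes interpret.} We call the objects of a
topos \emph{types} and use the notation of~\cite{BvDR}. Thus
$(x:A)\to B(x)$ is a dependent product, $A\to_\pt B$ is the type of
pointed maps, and $\trunc{A}_n$ is the $n$-truncation. We write $\Map_*$
for the \emph{space} of pointed maps between spaces, and $F(-,-)$ for
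function spectra.

For $n\ge0$, the principle $\AC_n$ says that for every set $X$ and every
family $Y:X\to\Type^{\le n}$ we have
\[
  \bigl((x:X)\to\trunc{Y\,x}_{-1}\bigr)\to\trunc[\big]{(x:X)\to Y\,x}_{-1}.
\]
The case $n=0$ is the axiom of choice of~\cite[\S3.8]{Book}, and it
implies excluded middle. A type is \emph{$\infty$-connected} if it is
$n$-connected for all $n$. \emph{Whitehead's principle} says that such
types are contractible, and it holds in every hypercomplete topos. The
hypercompletion of a topos is a left exact localization with the same
truncated objects. It commutes with slicing, and every geometric
morphism from a hypercomplete topos factors uniquely through
it~\cite[\S6.5.2]{HTT}.

Every topos $\cM$ has a global sections functor $\Gamma:\cM\to\cS$. Its
left adjoint $c$, the constant object functor, preserves colimits, finite
limits and truncations. So the spheres of type theory, its finite cell
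complexes, and the types $BC_p=K(\bZ/p,1)$ denote the constant objects on
the corresponding spaces. Here $BC_2=\RP^\infty$. Function types need not
be constant. Throughout, $p$ is a prime and $P^k$ is the $k$-skeleton of
the usual cell structure on $BC_p$, with one cell in each dimension. For
a pointed space $Y$ we have
\begin{equation}\label{eq:limit}
  (cBC_p\to_\pt cY)\simeq\lim_k\,(cP^k\to_\pt cY)
  \simeq\lim_k\,c\Map_*(P^k,Y),
\end{equation}
and $c$ need not preserve this last limit.

We use the following classical results.

\begin{theorem}[Miller~\cite{Miller}]\label{thm:miller}
  If $Y$ is a pointed finite complex, then $\Map_*(BC_p,Y)$ is
  contractible.
\end{theorem}

\begin{theorem}[McGibbon--Neisendorfer~\cite{MN}]\label{thm:mn}
  If $Y$ is a simply connected finite complex with
  $\widetilde H_*(Y;\bF_p)\ne0$, then $\pi_NY$ has an element of order
  $p$ for infinitely many $N$.
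\end{theorem}

Let $\bS$ be the sphere spectrum, and let
$\bS^{C_p}\simeq\bS\vee\Sigma^\infty_+BC_p$ be the fixed points of the
genuine $C_p$-equivariant sphere spectrum. The Segal conjecture for $C_p$
is the next statement.

\begin{theorem}[Lin, Gunawardena~\cite{Lin,AGM}]\label{thm:lin}
  The map from fixed points to homotopy fixed points induces an
  equivalence $\bS^{C_p}/p\to F((BC_p)_+,\bS/p)$.
\end{theorem}

Finally we recall the Milnor sequence~\cite[IX.3.1]{BK}. For a tower of
pointed spaces $Z_k$ with transition maps $r$, the maps
$\pi_N\lim_kZ_k\to\lim_k\pi_NZ_k$ are surjective. Any sequence of
elements $\gamma_k\in\pi_1Z_k$ determines, naturally in the tower, a
component of $\lim_kZ_k$ whose image in each $Z_k$ is the base component.
It is the base component of the limit if and only if there are
$\xi_k\in\pi_1Z_k$ with
\begin{equation}\label{eq:milnor}
  \xi_k=\gamma_k\cdot r(\xi_{k+1})\qquad\text{for all }k.
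\end{equation}

\section{Permutation models}
\label{sec:models}

A type with an action of a higher group $G$ is a family over $BG$, and
its homotopy fixed points are the sections of that
family~\cite[\S4.2]{BvDR}. We shall let all the groups $G_i=\Omega S^i$,
for $i\ge2$, act at once, in such a way that each element is fixed by all
but finitely many of them.

For $1\le m\le l$ put
\[
  T_{m,l}:=S^{m+1}\times\dots\times S^l,
\]
which is a point when $l=m$. Pullback $q^*$ of families along the
projection $q:T_{m,l+1}\to T_{m,l}$ has a right adjoint $q_*$, which
takes homotopy fixed points for $G_{l+1}$.

\begin{definition}
  Let $\cE_m$ be the limit of the tower of $\infty$-categories
  \[
    \Fun(T_{m,m},\cS)\xleftarrow{\;q_*\;}\Fun(T_{m,m+1},\cS)
    \xleftarrow{\;q_*\;}\Fun(T_{m,m+2},\cS)\xleftarrow{\;q_*\;}\cdots,
  \]
  and let $\cH_m$ be its hypercompletion. We write $\cE:=\cE_1$ and
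  $\cH:=\cH_1$.
\end{definition}

By~\cite[Theorem~6.3.3.1]{HTT}, $\cE_m$ is a topos, and it is also the
limit of this tower in the $\infty$-category of toposes. An object is a
sequence of families $X_l$ over $T_{m,l}$ with
$X_l\simeq X_{l+1}^{hG_{l+1}}$. One should think of $X_l$ as the type of
elements supported on the coordinates up to $l$. A family $F$ over
$T_{m,l}$ has an inverse image $\overline F$ in $\cE_m$. Let $U_l\in\cE$
be the inverse image of the family $t\mapsto(\pt=t)$ over $T_{1,l}$. The
projections give effective epimorphisms $U_{l+1}\to U_l$, and $U_1=1$.

\begin{lemma}\label{lem:supports}
  \leavevmode
  \begin{enumerate}
  \item The functor $\Gamma:\cE\to\cS$ preserves filtered colimits. For a
    family $F$ over $T_{1,l}$, the space $\Gamma\overline F$ is the
    colimit over $l'\ge l$ of the spaces of sections of $F$ over
    $T_{1,l'}$.
  \item The inclusions $T_{m,l}\to T_{1,l}$ induce an equivalence
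    $\cE_m\simeq\cE_{/U_m}$.
  \item The objects $U_l$ with $l\ge m$ generate $\cE_m$ under colimits.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $T_{m,l}$ is connected, $\Fun(T_{m,l},\cS)$ is generated by the
  compact object $t\mapsto(\pt=t)$, which corepresents evaluation at the
  base point. Since $T_{m,l}$ is a finite complex, the terminal family is
  compact. Since spheres are finite, $q_*$ preserves filtered colimits,
  so $q^*$ preserves compact objects. The limit along the functors $q_*$
  is therefore the Ind-completion of the colimit, along the functors
  $q^*$, of the subcategories of compact objects~\cite[\S5.5.7]{HTT}.
  This gives (3), the compactness of the terminal object, and the formula
  in (1) for compact $F$. The formula extends to all $F$ by filtered
  colimits.

  For (2), note that $T_{m,l}$ is the fiber of $T_{1,l}\to T_{1,m}$.
  Slicing over an inverse image is a pullback of
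  toposes~\cite[\S6.3.5]{HTT}, so it commutes with the limit over $l$.
\end{proof}

From now on $\cM$ stands for either $\cE$ or $\cH$, and $\cM_m$ for
$\cE_m$ or $\cH_m$. We keep the names of objects when passing to the
hypercompletion. Parts (2) and (3) of the lemma then hold for $\cM$.

\begin{lemma}\label{lem:section}
  If $W\in\cM_m$ is not initial, then $W$ has a global section after
  restriction to $\cM_l$ for some $l\ge m$.
\end{lemma}
\begin{proof}
  Otherwise no generator $U_l$ maps to $W$. Then the map from the initial
  object to $W$ is an equivalence on maps out of all generators, and so
  it is an equivalence.
\end{proof}

The base points, the inclusions of the factors, and the projections to
the factors induce geometric morphisms
\[
  x:\cS\to\cM_m,\qquad e_i:\Fun(S^i,\cS)\to\cM_m,\qquad
  \pr_i:\cM_m\to\Fun(S^i,\cS)
\]
for $i>m$. For $\cH_m$ we use here that $\cS$ and $\Fun(S^i,\cS)$ are
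hypercomplete. These morphisms satisfy the same relations as the maps of
spaces they come from. Thus $\pr_ie_i$ is the identity, $\pr_ie_j$ is
constant at the base point for $j\ne i$, and $x$ is the restriction of
each $e_i$ to the base point. Moreover $x$ and $e_i$ factor through
$\cM_l$ whenever $m\le l<i$.

The groups $G_i$ become more and more connected, so a truncated type
notices only finitely many of them.

\begin{lemma}\label{lem:truncated}
  If $m>n$, then $c$ is an equivalence from $n$-truncated spaces to
  $n$-truncated objects of $\cM_m$.
\end{lemma}
\begin{proof}
  It suffices to treat $\cE_m$. An object is $n$-truncated exactly when
  every $X_l$ is a family of $n$-types, as we see by mapping the
  generators into it. Each $T_{m,l}$ is $(n+1)$-connected, so the
  $\infty$-category of families of $n$-types over it is equivalent to
  that of $n$-types, by the constant family functor. Hence each $q^*$ is
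  an equivalence on such families, and so is its right adjoint $q_*$. It
  follows that $\Gamma$ is an equivalence on $n$-truncated objects, and
  therefore so is its left adjoint $c$.
\end{proof}

\begin{theorem}\label{thm:choice}
  Both $\cE$ and $\cH$ satisfy $\AC_n$ for all $n$, and $\cH$ satisfies
  Whitehead's principle.
\end{theorem}
\begin{proof}
  The last claim holds because $\cH$ is hypercomplete. For $\AC_n$,
  consider any context $W\in\cM$, a $0$-truncated map $X\to W$, and an
  $n$-truncated effective epimorphism $Y\to X$. We must show that
  $Y\to X$ has sections locally on $W$. The maps $U_m\to W$ with $m>n$
  jointly cover $W$, because the $U_l$ generate and each
  $U_{l+1}\to U_l$ is a cover. After pulling back along such a map,
  Lemma~\ref{lem:truncated} identifies $Y\to X$ with the image under $c$
  of a map from a space to a set. Applying $x^*$ shows that this map is
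  surjective, so it has a section.
\end{proof}

Choice for untruncated types does fail. Let $R_i$ be the inverse image
under $\pr_i$ of the family $t\mapsto(\pt=t)$ over $S^i$. Each $R_i$ is
merely inhabited. But $R_i$ has no section in $\cM_m$ for $i>m$, since
$e_i^*R_i$ is the path fibration of $S^i$. By Lemma~\ref{lem:section},
the product $\prod_iR_i$ is empty. These types play the part of Russell's
pairs of socks.

\section{Phantom elements}
\label{sec:phantom}

Let $F_0\leftarrow F_1\leftarrow\cdots$ be a tower of pointed spaces. Its
limit may be contractible because, in each degree, the homotopy of $F_k$
dies on the way down the tower. The distance it travels before dying may
depend on the degree. The permutation models detect this dependence.

\begin{definition}
  The tower is \emph{uniformly trivial} if for every $k_0$ there is a
  $k\ge k_0$ such that $\pi_NF_k\to\pi_NF_{k_0}$ is zero for all but
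  finitely many $N$.
\end{definition}

The following construction is modeled on the description of phantom maps
by $\lim^1$, as in~\cite{Gray}.

\begin{theorem}\label{thm:phantom}
  Suppose that $\lim_k\pi_NF_k=0$ for all large $N$, and that the tower
  is not uniformly trivial. Then in both $\cE$ and $\cH$ the type
  $\lim_kcF_k$ has a global element $\varphi$ such that
  \begin{enumerate}
  \item the image of $\varphi$ in each $cF_k$ is equal to the base point;
  \item the type $\varphi=\pt$ is empty.
  \end{enumerate}
\end{theorem}
\begin{proof}
  After discarding an initial segment of the tower, we may assume that
  for every $k$ the map $\pi_NF_k\to\pi_NF_0$ is nonzero for infinitely
  many $N$. Choose integers $2\le i_0<i_1<\cdots$ and elements
  $a_k\in\pi_{i_k+1}F_k$ with nonzero image in $\pi_{i_k+1}F_0$.

  Let $\Lambda_k^m$ be the fundamental group of the space of global
  sections of $cF_k$ in $\cM_m$. For $i>m$ we have homomorphisms
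  \[
    x^*:\Lambda_k^m\to\pi_1F_k,\qquad
    e_i^*:\Lambda_k^m\to\pi_1\Map(S^i,F_k),
  \]
  compatible with the transition maps $r$. The first is a retraction of
  the inclusion of the constant loops. It is also the composite of the
  second with evaluation at the base point of $S^i$. The kernel of this
  evaluation is $\pi_{i+1}F_k$, so $e_i^*$ sends the kernel of $x^*$ to
  $\pi_{i+1}F_k$.

  Regard $a_k$ as a pointed map $S^{i_k}\to\Omega F_k$, and put
  $\gamma_k:=\pr_{i_k}^*a_k\in\Lambda_k^1$. Then
  \[
    x^*\gamma_k=1,\qquad e_{i_k}^*\gamma_k=a_k,\qquad
    e_i^*\gamma_k=1\quad\text{for }i\ne i_k.
  \]
  Since $\Gamma$ preserves limits, the $\gamma_k$ determine a global
  element $\varphi$ of $\lim_kcF_k$, and it satisfies (1).

  Suppose that the type $\varphi=\pt$ is not empty. By
  Lemma~\ref{lem:section} it has a section in some $\cM_m$. So there are
  $\xi_k\in\Lambda_k^m$ satisfying~\eqref{eq:milnor}. The elements
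  $g_k:=x^*\xi_k$ satisfy $g_k=r(g_{k+1})$. Replacing $\xi_k$ by
  $\xi_kg_k^{-1}$ preserves~\eqref{eq:milnor}, so we may assume that
  $x^*\xi_k=1$ for all $k$.

  We first show that $\xi_0$ has finite support. Represent it by a
  section of $c\Omega F_0$. The type of identifications of this section
  with the constant loop has a nonempty stalk at $x$, so it is not
  initial. By Lemma~\ref{lem:section} again, $\xi_0$ becomes trivial in
  some $\cM_l$. Hence
  \begin{equation}\label{eq:support}
    e_i^*\xi_0=1\qquad\text{for all }i>l.
  \end{equation}

  Now choose $j$ so large that $i:=i_j$ exceeds $l$ and
  $\lim_k\pi_{i+1}F_k=0$. The elements
  $\eta_k:=e_i^*\xi_k\in\pi_{i+1}F_k$ satisfy
  \[
    \eta_j=a_j+r(\eta_{j+1}),\qquad
    \eta_k=r(\eta_{k+1})\quad\text{for }k\ne j.
  \]
  Thus the $\eta_k$ with $k>j$ form an element of $\lim_k\pi_{i+1}F_k$,
  and they all vanish. It follows that $\eta_j=a_j$. Then $\eta_0$ is the
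  image of $a_j$, which is nonzero. This contradicts~\eqref{eq:support}.
\end{proof}

\section{The Sullivan conjecture}
\label{sec:sullivan}

In view of~\eqref{eq:limit}, our goal is to show that Miller's theorem is
never uniform, except in trivial cases. A uniform version would pass to a
spectrum assembled from the high homotopy groups of the target. So the
first tool we need is that no $p$-primary analogue of Miller's theorem
holds for spectra in all degrees at once. This may well be known to
experts, and we include a proof.

\begin{lemma}\label{lem:stable}
  Let $E$ be a spectrum with $\widetilde E^*(BC_p)=0$. Then multiplication
  by $p$ is bijective on $\pi_*E$.
\end{lemma}
\begin{proof}
  Call a spectrum $A$ \emph{negligible} if $F(A/p,E)=0$, and call a
  pointed space negligible if its suspension spectrum is. Negligible
  spectra are closed under colimits, desuspensions, extensions and
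  retracts, and $BC_p$ is negligible. We must show that $\bS$ is
  negligible.

  Let $Z\to Z'$ be a pointed map with connected base and negligible
  fiber $\Phi$. The fiber of $\Sigma^\infty_+Z\to\Sigma^\infty_+Z'$ is a
  colimit, indexed by $Z'$, of spectra equivalent to $\Sigma^\infty\Phi$.
  So $Z$ is negligible if and only if $Z'$ is. We draw two consequences.

  First, $BP$ is negligible for every finite $p$-group $P$, by induction
  using a central subgroup of order $p$. If $P$ is a Sylow subgroup of a
  finite group $G$, the transfer makes $(\Sigma^\infty BG)/p$ a retract of
  $(\Sigma^\infty BP)/p$. So $BG$ is negligible, and hence so is the
  colimit of the classifying spaces of the symmetric groups. By the
  Barratt--Priddy--Quillen theorem~\cite{BP}, this colimit maps by a
  homology equivalence to $\Omega^\infty\tau_{\ge1}\bS$, which is
  therefore negligible.

  Second, let $D$ be a connective spectrum such that $\Omega^\infty D$ is
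  negligible. The path fibrations show inductively that every
  $\Omega^\infty\Sigma^nD$ is negligible. Hence so is
  $D\simeq\colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\Sigma^nD$.

  This applies to $D=\tau_{\ge1}\bS$ and to $D=\Sigma H\bF_p$. As
  $H\bZ/p=H\bF_p$ is a retract of $H\bF_p/p$, the spectrum $H\bZ$ is
  negligible too. We conclude using the cofiber sequence
  $\tau_{\ge1}\bS\to\bS\to H\bZ$.
\end{proof}

The second tool transfers this to spaces.

\begin{lemma}\label{lem:nonuniform}
  Let $Y$ be a pointed space such that $\pi_NY$ has an element of order
  $p$ for infinitely many $N$. Then the tower $\Map_*(P^k,Y)$ is not
  uniformly trivial.
\end{lemma}
\begin{proof}
  For $n\in\bZ$ form the reduced product
  \[
    E_n:=\colim_{m\to\infty}\ \prod_{N\ge m}\Omega^{N-n}Y,
  \]
  where the colimit is along the projections. Loop spaces commute with
  products and filtered colimits, so $E_n\simeq\Omega E_{n+1}$, and we
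  have a spectrum $E$. For a finite pointed complex $K$,
  \[
    \widetilde E^n(K)\cong\colim_{m\to\infty}\ \prod_{N\ge m}
    \pi_{N-n}\Map_*(K,Y).
  \]
  If the tower were uniformly trivial, then for each $k_0$ there would be
  a $k$ such that $\widetilde E^*(P^k)\to\widetilde E^*(P^{k_0})$ is zero.
  Both $\lim$ and $\lim^1$ of this tower of groups would vanish, giving
  $\widetilde E^*(BC_p)=0$. But our hypothesis provides an element of
  order $p$ in $\pi_0E=\colim_m\prod_{N\ge m}\pi_NY$. This contradicts
  Lemma~\ref{lem:stable}.
\end{proof}

\begin{theorem}\label{thm:sullivan}
  Let $Y$ be a pointed, simply connected finite complex.
  \begin{enumerate}
  \item If $\widetilde H_*(Y;\bF_p)=0$, then $cBC_p\to_\pt cY$ is
    contractible in every topos.
  \item If $\widetilde H_*(Y;\bF_p)\ne0$, then in both $\cE$ and $\cH$
    there is a pointed map $cBC_p\to_\pt cY$ that is null on every
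    skeleton, but whose type of null homotopies is empty.
  \end{enumerate}
\end{theorem}
\begin{proof}
  In the first case the homotopy groups of $Y$ are finite of order prime
  to $p$. For even $k$ the reduced homology of $P^k$ is $p$-torsion, so
  $\Map_*(P^k,Y)$ is contractible by obstruction theory. Now
  use~\eqref{eq:limit}.

  In the second case put $F_k:=\Map_*(P^k,Y)$. By
  Theorem~\ref{thm:miller} and the Milnor sequence, $\lim_k\pi_NF_k=0$ for
  all $N$. By Theorem~\ref{thm:mn} and Lemma~\ref{lem:nonuniform}, the
  tower is not uniformly trivial. Apply Theorem~\ref{thm:phantom}
  and~\eqref{eq:limit}.
\end{proof}

\begin{corollary}
  The proposition $\iscontr(\RP^\infty\to_\pt S^2)$ is independent of HoTT
  extended by excluded middle, all the axioms $\AC_n$, and Whitehead's
  principle. So is the proposition that $\RP^\infty\to_\pt S^2$ is
  connected.
\end{corollary}
\begin{proof}
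  The axioms hold in $\cS$, and in $\cH$ by Theorem~\ref{thm:choice}. The
  two propositions hold in $\cS$ by Theorem~\ref{thm:miller}, and they
  fail in $\cH$ by Theorem~\ref{thm:sullivan}.
\end{proof}

\subsection{Maps between classifying types}

Let $G$ be a compact connected Lie group. The Dwyer--Zabrodsky
theorem~\cite{DZ} implies that every pointed map $BC_p\to BG$ is
homotopic to $B\rho$ for a homomorphism $\rho:C_p\to G$. In a topos we
read $BG$ as the constant object on the classifying space.

\begin{theorem}\label{thm:dz}
  Let $G$ be a nonabelian compact connected Lie group. In both $\cE$ and
  $\cH$ there is a map $\varphi:cBC_p\to_\pt cBG$ such that the type
  $\varphi=cB\rho$ is empty for every homomorphism $\rho:C_p\to G$.
\end{theorem}
\begin{proof}
  Put $F_k:=\Map_*(P^k,BG)$. Since $\Omega F_k\simeq\Map_*(P^k,G)$,
  Theorem~\ref{thm:miller} gives $\lim_k\pi_NF_k=0$ for $N\ge1$. The
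  universal cover of $G$ has the homotopy type of a simply connected
  closed manifold of positive dimension. So Theorem~\ref{thm:mn} and
  Lemma~\ref{lem:nonuniform} show that the tower is not uniformly
  trivial. Let $\varphi$ be given by Theorem~\ref{thm:phantom}. This
  settles the case where $\rho$ is trivial.

  If $\rho$ is nontrivial, compose it with a faithful unitary
  representation of $G$. We get a sum of characters of $C_p$, not all
  trivial, so its total mod~$p$ Chern class is not $1$. Hence $B\rho$ is
  essential on some $P^k$, and the type of null homotopies of $cB\rho$ on
  $cP^k$ is the constant object on the empty space. But $\varphi$ is null
  on $cP^k$.
\end{proof}

\subsection{The Segal conjecture}

The functor $c$ acts levelwise on spectra. As in~\eqref{eq:limit}, the
maps $s_k:\bS^{C_p}/p\to F(P^k_+,\bS/p)$ from Theorem~\ref{thm:lin}
assemble, in any topos, to a map of spectrum objects
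\begin{equation}\label{eq:segal}
  c(\bS^{C_p}/p)\to\lim_k\,cF(P^k_+,\bS/p)\simeq F(c(BC_p)_+,c\bS/p).
\end{equation}
The Segal conjecture in the topos is the assertion that this is an
equivalence. To refute it we use the smash power construction behind
Jones's lower bound for the root invariant~\cite{Jones}.

\begin{theorem}\label{thm:segal}
  For every prime $p$, the map~\eqref{eq:segal} fails to be an
  equivalence in both $\cE$ and $\cH$.
\end{theorem}
\begin{proof}
  Let $D_k$ be the fiber of $s_k$, and put $F_k:=\Omega^\infty D_k$. The
  underlying type of the fiber of~\eqref{eq:segal} is $\lim_kcF_k$, and
  Theorem~\ref{thm:lin} gives $\lim_k\pi_NF_k=0$. By
  Theorem~\ref{thm:phantom} it remains to show that the tower is not
  uniformly trivial.

  Fix $k$. The stable stem $\pi_N\bS$ is finite and has $p$-torsion for
  infinitely many $N$~\cite{Adams}. Take any such $N$ with $k+N<pN$, and
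  an element $\alpha\in\pi_N\bS$ that is not divisible by $p$. Represent
  it by $f:S^{N+d}\to S^d$. Let $V$ be the real regular representation of
  $C_p$. The smash power $f^{\wedge p}$ is an equivariant map
  $S^{(N+d)V}\to S^{dV}$, and the fixed points of $S^{NV}$ form a sphere
  $S^N$. The composite
  \[
    S^N\wedge S^{dV}\to S^{NV}\wedge S^{dV}\xrightarrow{f^{\wedge p}}S^{dV}
  \]
  defines an element $y\in\pi_N\bS^{C_p}$. Passing to fixed points of
  maps is a homomorphism $\pi_N\bS^{C_p}\to\pi_N\bS$ that takes $y$ to
  $\alpha$. So $y$ is not divisible by $p$, and its image $\bar y$ in
  $\pi_N(\bS^{C_p}/p)$ is nonzero.

  Let $\widetilde P^k$ be the preimage of $P^k$ in $EC_p$. The image of
  $y$ in $\pi_NF(P^k_+,\bS)$ is represented by an equivariant stable map
  that factors through $\widetilde P^k_+\wedge S^N\to S^{NV}$. This last
  map is equivariantly null, because its source is a free complex of
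  dimension $k+N$ and its target is $(pN-1)$-connected. Thus $\bar y$
  lifts to $\pi_ND_k$. The lift is nonzero in $\pi_ND_0$, since it maps on
  to $\bar y$. So $\pi_NF_k\to\pi_NF_0$ is nonzero for infinitely many
  $N$.
\end{proof}

\subsection{Postnikov towers}

Miller's theorem can be restored by completing the target.

\begin{proposition}\label{prop:postnikov}
  Let $Y$ be a pointed, simply connected finite complex. In every topos,
  the type $cBC_p\to_\pt\lim_n\trunc{cY}_n$ is contractible.
\end{proposition}
\begin{proof}
  Put $Z_n:=\Map_*(BC_p,\trunc{Y}_n)$. Maps into an $n$-type depend only
  on the finite complex $P^{n+1}$, so the type in question is
  $\lim_ncZ_n$. It suffices to show that for every $n$ some transition
  map $Z_{n'}\to Z_n$ is null, for then a cofinal subtower has all its
  maps factoring through a point.

  By obstruction theory every $\pi_jZ_n$ is finite, including for $j=0$.
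  By Theorem~\ref{thm:miller}, $\lim_n\pi_jZ_n$ is trivial. Hence for all
  $j$ and $n$ there is an $n'$ such that $\pi_jZ_{n'}\to\pi_jZ_n$ is
  trivial.

  We claim that for all $j$ and $n$, some transition map into $Z_n$ lifts
  to the $j$-connected cover $Z_n\langle j\rangle$. For $j=0$ this was
  just shown. For $j>0$, choose $n'$ as above. The map
  $Z_{n'}\langle j-1\rangle\to Z_n\langle j-1\rangle$ is trivial on
  $\pi_j$, so it lifts to $Z_n\langle j\rangle$. By induction some
  transition map into $Z_{n'}$ lifts to $Z_{n'}\langle j-1\rangle$, and
  the claim follows. Finally, $Z_n\langle n\rangle$ is contractible.
\end{proof}

\begin{corollary}
  In both $\cE$ and $\cH$, the map $cY\to\lim_n\trunc{cY}_n$ fails to be
  an equivalence for every noncontractible simply connected finite
  complex $Y$.
\end{corollary}
\begin{proof}
  Some prime $p$ has $\widetilde H_*(Y;\bF_p)\ne0$. Compare
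  Proposition~\ref{prop:postnikov} with Theorem~\ref{thm:sullivan}.
\end{proof}

\section{The plus principle}
\label{sec:plus}

A higher group $G$ has two kinds of approximation in~\cite[\S6]{BvDR}:
its decategorifications, with classifying types $\trunc{BG}_n$, and its
stabilization, with double delooping $\Sigma BG$. In this section we find
a nontrivial group in $\cE$ for which all of these are trivial.

The construction combines two classical devices. One makes an acyclic
space by expressing a generator as a commutator of two new generators,
and repeating this forever, as in~\cite{BC}. The other keeps a section
from becoming trivial by means of Euler classes on an infinite product of
spheres, as in the work of Dixmier and Douady~\cite{DD}.

For pointed types $A$ and $B$ there is a natural Whitehead product map
\[
  w:\Sigma(A\wedge B)\simeq A*B\to\Sigma A\vee\Sigma B,
\]
whose composite with the inclusion into $\Sigma A\times\Sigma B$ is
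null~\cite[\S3.3]{Brunerie}. It is built from finite limits and colimits,
so inverse image functors preserve it. The suspension of the wedge
inclusion has a retraction, given by the sum of the two projections.
Hence $\Sigma w$ is null.

For a finite set $J$ of positive even integers and $l\ge\max J$, let
$V_J$ be the vector bundle over $T_{1,l}$ that is the sum of the tangent
bundles of the factors $S^i$ with $i\in J$. Let $A(J)$ be the family of
one-point compactifications of its fibers, pointed at infinity. Then
$A(\emptyset)=S^0$ and $A(J\sqcup J')\simeq A(J)\wedge A(J')$. Inclusions
of sets induce pointed maps, compatibly with these equivalences. In
particular we have $a_J:S^0\to A(J)$.

\begin{lemma}\label{lem:euler}
  The map $\Sigma^\infty a_J$ of families of spectra over $T_{1,l}$ is
  not null.
\end{lemma}
\begin{proof}
  It pulls the Thom class of $V_J$ back to the Euler class. This is the
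  product of the Euler classes of the even spheres $S^i$ with $i\in J$,
  each of which is twice a generator. So it is nonzero in
  $H^*(T_{1,l};\bZ)$.
\end{proof}

Choose infinite sets $I_v$, indexed by finite binary words $v$, such that
the set for the empty word consists of all positive even integers and
$I_v=I_{v0}\sqcup I_{v1}$. Put $J_v^l:=\{i\in I_v\mid i\le l\}$, and
define families over $T_{1,l}$ by
\[
  K_j^l:=\bigvee_{|v|=j}\Sigma A(J_v^l).
\]
Since $A(J^l_v)\simeq A(J^l_{v0})\wedge A(J^l_{v1})$, the Whitehead
products on the summands give maps $K_j^l\to K_{j+1}^l$, natural in $l$.
Write $J^l$ for the set of positive even integers up to $l$, so that
$K_0^l=\Sigma A(J^l)$.

\begin{lemma}\label{lem:split}
  Suppose that $J_v^l$ is nonempty for all words $v$ of length $j$, and
  let $\kappa:A(J^l)\to\Omega K_j^l$ be adjoint to the composite
  $K_0^l\to K_j^l$. Then $\Sigma^\infty\kappa$ has a retraction over
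  $T_{1,l}$.
\end{lemma}
\begin{proof}
  Write $K_j^l=\Sigma W$, where $W=\bigvee_{|v|=j}A(J_v^l)$ is fiberwise a
  wedge of spheres of positive dimension. Multiplication of loops gives a
  map
  \[
    \bigvee_{n\ge1}\Sigma^\infty W^{\wedge n}\to\Sigma^\infty\Omega\Sigma W,
  \]
  natural in $W$. It is an equivalence by the Bott--Samelson theorem,
  which identifies the homology of a fiber of $\Omega\Sigma W$ with the
  tensor algebra on the classes $z_v$ of the
  spheres~\cite[Ch.~VII]{Whitehead}. Among the wedge summands of
  $W^{\wedge 2^j}$ is the smash product of all the $A(J_v^l)$ in
  lexicographic order, which is $A(J^l)$. Projecting to it gives a map of
  families
  \[
    h:\Sigma^\infty\Omega K_j^l\to\Sigma^\infty A(J^l).
  \]

  On each fiber, $\kappa$ is up to sign the iterated Samelson product of
  the inclusions of the spheres, bracketed according to the binary tree.
  Its Hurewicz image is the corresponding iterated commutator of the
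  $z_v$~\cite[Ch.~X]{Whitehead}. The lexicographically ordered product of
  the $z_v$ occurs in this commutator with coefficient $\pm1$. So
  $h\circ\Sigma^\infty\kappa$ has degree $\pm1$ on each fiber, and it is
  an equivalence.
\end{proof}

\begin{theorem}\label{thm:plus}
  In $\cE$ there is a pointed, $\infty$-connected type $X$ that is not
  contractible, although $\Sigma X$ is contractible.
\end{theorem}
\begin{proof}
  In $\cE$, put
  \[
    A_v:=\colim_l\overline{A(J_v^l)},\qquad
    K_j:=\colim_l\overline{K_j^l}\simeq\bigvee_{|v|=j}\Sigma A_v,\qquad
    X:=\colim_jK_j.
  \]
  As $I_v$ is infinite, $A_v$ is a sequential colimit of types whose
  connectivity tends to infinity. So $A_v$, $K_j$ and $X$ are
  $\infty$-connected.

  The smash product preserves colimits in each variable, so
  $A_v\simeq A_{v0}\wedge A_{v1}$. By naturality, $K_j\to K_{j+1}$ is the
  wedge of the resulting Whitehead products. Its suspension is therefore
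  null. Thus $\Sigma X$ is a sequential colimit of null maps, and it is
  contractible.

  The maps $\kappa\circ a_{J^l}:S^0\to\Omega K_j^l$ are compatible as $j$
  and $l$ vary, and they define a global element $\lambda$ of $\Omega X$.
  Suppose that $X$ is contractible, so that $\lambda$ is null. Both
  $\Omega$ and $\Gamma$ preserve filtered colimits, the latter by
  Lemma~\ref{lem:supports}. Hence $\kappa\circ a_{J^l}$ is null in
  $\Omega\overline{K_j^l}$ for some $j$ and $l$. By the same lemma, it is
  null as a section over $T_{1,l'}$ for some $l'\ge l$. Increasing $l$, we
  may assume that $l'=l$ and that $J_v^l$ is nonempty for all $v$ of
  length $j$. Lemma~\ref{lem:split} now shows that $\Sigma^\infty a_{J^l}$
  is null over $T_{1,l}$. This contradicts Lemma~\ref{lem:euler}.
\end{proof}

The group promised at the start of the section is $\Omega X$.

\begin{corollary}
  The plus principle is independent of HoTT extended by excluded middle
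  and all the axioms $\AC_n$.
\end{corollary}
\begin{proof}
  It fails in $\cE$, where these axioms hold. Conversely, if $X$ is
  $n$-connected with $n\ge1$ and $\Sigma X$ is contractible, then $X$ is
  $2n$-connected by the Freudenthal suspension
  theorem~\cite[Theorem~8.6.4]{Book}. So Whitehead's principle implies the
  plus principle, which therefore holds in $\cS$ and in $\cH$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have seen that the Sullivan conjecture, the Segal conjecture and the
Dwyer--Zabrodsky theorem fail in a model whose sets are the classical
ones and in which Whitehead's principle holds. Any synthetic theory of
classifying types of Lie groups or of $p$-compact groups that includes
these theorems must therefore use further axioms, or change the
statements. Proposition~\ref{prop:postnikov} suggests one change, namely
to replace each target by the limit of its truncations. That proposition
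is semantic and uses Miller's theorem. Finding a proof of it inside type
theory remains a natural goal.

Both of our models violate countable choice for untruncated types, so
our results do not decide whether that axiom, with or without Whitehead's
principle, implies~\eqref{eq:sullivan}. We also do not know whether it
implies the plus principle.

Finally, the type $X$ of Theorem~\ref{thm:plus} is invisible to stable
homotopy theory, but it was detected by the stable homotopy of loop
spaces. This leaves a sharper question. If every $\infty$-connected type
has a trivial suspension spectrum, does Whitehead's principle follow?

\end{document}
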